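# A short proof of the Brown–Mol theorem on subtree roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Mol proved that every root of the subtree polynomial $\Phi_T$ of a tree $T$ has modulus at most $1+\sqrt[3]{3}$, and that only $K_{1,3}$ attains this bound. We give a one-page proof. A single induction shows that $|\Phi_T(z)|\ge |z|\big((|z|-1)^m-m\big)$ whenever $T$ has $m$ edges and $|z|\ge 2$. The theorem then reduces to the inequality $m^3\le 3^m$. The same estimate gives the sharper bound $1+m^{1/m}$ of Jin, Ma and Wang, including its equality case.

## 1. Introduction

The *subtree polynomial* of a finite tree $T$ is
$$\Phi_T(z)=\sum_S z^{|V(S)|},$$
where $S$ ranges over the subtrees (nonempty connected subgraphs) of $T$. For the star $K_{1,m}$ with $m\ge0$ edges,
$$\Phi_{K_{1,m}}(z)=z\big((1+z)^m+m\big).$$

### Known results

**Theorem A** (Brown and Mol [1, Theorem 2.5]). *For every tree $T$, all roots of $\Phi_T$ lie in the disk $|z|\le 1+\sqrt[3]{3}$. The only tree with a root on the boundary is $K_{1,3}$.*

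The proof in [1] has three stages. A first induction bounds from below the contribution of the subtrees containing a given vertex. The trees with at most four vertices are then treated directly, and four of these rooted cases require polynomial inequalities in $\operatorname{Re}z$ and $\operatorname{Im}z$ of degree up to six. A second induction, with three cases, handles the larger trees.

Brown and Mol also conjectured a bound depending on the size of the tree. It was proved in 2026.

**Theorem B** (Jin, Ma and Wang [4, Theorem 1.3]). *If $T$ is a tree with $m\ge1$ edges, then all roots of $\Phi_T$ lie in the disk $|z|\le 1+m^{1/m}$. There is a root on the boundary if and only if $m$ is odd and $T\cong K_{1,m}$. In that case the only such root is $-1-m^{1/m}$.*

The proof in [4] uses the first-stage bound of [1] and six further lemmas, built around a recursively defined maximum over integer compositions. It invokes Theorem A for the case $m=3$.

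### What is new

We deduce both theorems, with their equality cases, from the following inequality.

**Theorem 1.** *Let $T$ be a tree with $m\ge 0$ edges, and let $z\in\mathbb C$ satisfy $|z|=1+c$ with $c\ge1$. Then*
$$\left|\frac{\Phi_T(z)}{z}\right|\ \ge\ c^m-m. \tag{1}$$
*The inequality is strict if $c>1$ and $T$ is not a star.*

To our knowledge, this inequality and its proof are new. The proof is one induction, with no separate treatment of small trees, and it assumes no result from [1] or [4].

Two ingredients are old. The product formula in (2) below is standard; see Jamison [3]. The plan of showing that the subtrees through one vertex outweigh all the others is that of Brown and Mol, who note its similarity to an argument of Csikvári and Oboudi [2]. The new ingredient is the sum in the induction hypothesis (3).

## 2. Proof of Theorem 1

Root $T$ at any vertex $\rho$. Write $u<v$ if $u$ is a proper descendant of $v$, and let $d(v)$ be the number of proper descendants of $v$. Thus $d(\rho)=m$.

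Every subtree has a unique vertex nearest to $\rho$, which we call its *top*. Let $f_v$ be the sum of $z^{|V(S)|-1}$ over the subtrees $S$ with top $v$. Such a subtree consists of $v$ together with, for each child $w$ of $v$, either nothing or a subtree with top $w$. Hence
$$\frac{\Phi_T(z)}{z}=\sum_{v}f_v,\qquad f_v=\prod_{w\text{ child of }v}(1+zf_w). \tag{2}$$

Put $e_v=|f_v|-1$.

**Claim.** *Every vertex $v$ satisfies $e_v\ge0$ and*
$$|f_v|\ \ge\ c^{d(v)}+\sum_{u<v}e_u. \tag{3}$$

We use induction on $d(v)$. If $d(v)=0$, then $f_v=1$ and the claim holds. Otherwise, assume the claim for all proper descendants of $v$. For each child $w$ of $v$,
$$
\begin{aligned}
|1+zf_w|\ &\ge\ (1+c)|f_w|-1\ =\ c|f_w|+e_w\\
&\ge\ c^{d(w)+1}+c\sum_{u<w}e_u+e_w\\
&\ge\ c^{d(w)+1}+\sum_{u\le w}e_u .
\end{aligned}
\tag{4}
$$
Multiply these inequalities over the children $w$, and use
$$\prod_i(p_i+q_i)\ \ge\ \prod_i p_i+\sum_i q_i\qquad(p_i\ge1,\ q_i\ge0),$$
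which follows by expanding the product. The sets $\{u:u\le w\}$ have sizes $d(w)+1$ and partition $\{u:u<v\}$, so the result is (3). The right side of (3) is at least $1$, so $e_v\ge0$. This proves the claim.

By (2), the triangle inequality, and (3) with $v=\rho$,
$$\left|\frac{\Phi_T(z)}{z}\right|\ \ge\ |f_\rho|-\sum_{u<\rho}|f_u|\ =\ |f_\rho|-\sum_{u<\rho}e_u-m\ \ge\ c^m-m .$$
This is (1).

Now suppose that $c>1$ and $T$ is not a star. Then $T$ contains a path $\rho,w,x,y$ on four vertices, and we take its end $\rho$ as the root. Since $d(x)\ge1$, the claim gives $e_x\ge c-1>0$. Since $x<w$, the last inequality in (4) is strict for this child $w$ of $\rho$. All the lower bounds being multiplied are positive, so (3) is strict at $\rho$. Hence (1) is strict. $\square$

## 3. The root bounds

**Proof of Theorem A.** For integers $m\ge0$ we have $m^3\le3^m$, with equality only at $m=3$. This is immediate for $m\le3$, and from $m=3$ onward each step multiplies $m^3$ by at most $(4/3)^3<3$.

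Let $T$ have $m$ edges, and suppose that $\Phi_T(z)=0$ with $c=|z|-1\ge\sqrt[3]{3}$. By (1),
$$m\ \ge\ c^m\ \ge\ 3^{m/3}\ \ge\ m .$$
Equality holds throughout, so $m=3$, $c=\sqrt[3]{3}$, and (1) is an equality. Thus $z$ lies on the boundary of the disk, and Theorem 1 shows that $T$ is the star $K_{1,3}$. Conversely, $\Phi_{K_{1,3}}(z)=z\big((1+z)^3+3\big)$ vanishes at $-1-\sqrt[3]{3}$. $\square$

**Proof of Theorem B.** Put $a=m^{1/m}\ge1$, and suppose that $\Phi_T(z)=0$ with $c=|z|-1\ge a$. By (1),
$$m\ \ge\ c^m\ \ge\ a^m\ =\ m .$$
So $c=a$, which proves the bound, and (1) is an equality. It follows that $T$ is a star: this is trivial if $m=1$, and if $m\ge2$ then $c>1$ and Theorem 1 applies.

Therefore $(1+z)^m=-m$, so $|1+z|=a$. The circles $|z|=1+a$ and $|1+z|=a$ meet only at $z=-1-a$. This point is a root of $\Phi_{K_{1,m}}$ exactly when $(-a)^m=-m$, that is, when $m$ is odd. $\square$

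## 4. Remarks

**Why the proof is shorter.** Deleting the sum from (3) gives the first-stage bound of Brown and Mol [1, Lemma 2.1]. That bound needs only $|1+zf_w|\ge c|f_w|$, which discards the surplus $e_w$ in the first line of (4). We carry each surplus up to the root, where it cancels all but $1$ of the competing term $|f_w|=1+e_w$. This makes the other two stages of their proof unnecessary.

The argument in [4] bounds the *ratio* $\big|\sum_{u<\rho}f_u\big|\big/|f_\rho|$ by $m/c^m$ for particular values of $c$. That bound cannot hold for all $c$ when $m\ge2$, since for a path rooted at an end the ratio is asymptotic to $1/c$ as $c\to\infty$. Our bound on the *difference* holds for every rooted tree and every $c\ge1$, so the radius need not be chosen until the induction is over.

**A multivariate version.** Give each vertex its own variable $z_v$, with $|z_v|\ge1+c$ for some $c\ge1$. Define $f_v=\prod_w(1+z_wf_w)$, the product being over the children of $v$. The proof of (3) is unchanged. If the root $\rho$ is chosen with $|z_\rho|$ maximal, then
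$$\Big|\sum_S\prod_{v\in V(S)}z_v\Big|=\Big|\sum_v z_vf_v\Big|\ \ge\ |z_\rho|\Big(|f_\rho|-\sum_{u<\rho}|f_u|\Big)\ \ge\ |z_\rho|\,(c^m-m).$$
So for $m\ge1$, the multivariate subtree polynomial is nonzero whenever $|z_v|>1+m^{1/m}$ for every $v$.
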